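\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{fullpage}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\PH}{\mathrm{PH}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A converse to the Hirsch--Pugh--Shub stability theorem\\
for one-dimensional center foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirsch, Pugh and Shub proved that plaque expansive center foliations are
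structurally stable. We prove the converse for dynamically coherent partially
hyperbolic diffeomorphisms with an invariantly oriented one-dimensional center,
on closed manifolds of any dimension. For these foliations this answers
Berger's question of whether plaque expansivity is necessary for persistence.
We deduce a generic form of the plaque expansivity conjecture. Diffeomorphisms
whose oriented one-dimensional center is uniquely integrable but not plaque
expansive form a nowhere dense set in every $C^r$ topology, and there are at
most countably many of them in each family obtained by pushing along the
center. For a center of arbitrary dimension, with no assumption of coherence or
orientability, we show that plaque expansivity is equivalent to structural
stability of the product with a high power of a hyperbolic toral automorphism.
\end{abstract}

\section{Introduction}

Normal hyperbolicity is the basic reason why invariant manifolds survive
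perturbations. For a single compact submanifold it is the only reason: it is
equivalent to persistence with a uniform isolating neighborhood
\cite{HPS,Mane}. For foliations the theory is less complete. Every leaf
survives, but two leaves of the perturbed system may run into each other.
Hirsch, Pugh and Shub excluded this by an extra hypothesis, which we now recall.

Let $M$ be a closed smooth Riemannian manifold, possibly disconnected. A $C^1$
diffeomorphism $f:M\to M$ is \emph{partially hyperbolic} if there are a
continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and $N\ge1$ such that
\[
|Df^Nv^s|<\min\{1,|Df^Nv^c|\},\qquad \max\{1,|Df^Nv^c|\}<|Df^Nv^u|
\]
for all unit vectors $v^s,v^c,v^u$ of the three bundles at a common point.
A \emph{center foliation} is an $f$-invariant continuous foliation $\W$ with
$C^1$ leaves tangent to $E^c$. We write $\W_r(x)$ for the closed ball of radius
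$r$ about $x$ in its leaf. We fix a small $\rho>0$ and call the sets
$\W_\rho(x)$ \emph{plaques}.

\begin{defin}\label{def:PE}
A sequence $\{x_n\}_{n\in\Zz}$ is a \emph{central $\varepsilon$-pseudo-orbit}
if $x_{n+1}\in\W_\varepsilon(f(x_n))$ for all $n$. The foliation $\W$ is
\emph{plaque expansive} if there is $\varepsilon>0$ such that any two central
$\varepsilon$-pseudo-orbits with $\dist(x_n,y_n)\le\varepsilon$ for all $n$
satisfy $y_0\in\W_\rho(x_0)$.
\end{defin}

Plaque expansive foliations are structurally stable \cite[Theorem~7.1]{HPS}.
Two questions about the hypothesis have been raised. The first, from
\cite[Section~7]{HPS}, is whether it always holds. It is known as the plaque
expansivity conjecture; see \cite[Question~1.4]{HP}. The second, stated by
Berger \cite[Appendix~C]{BergerStrat}, is whether the hypothesis is necessary
for persistence. We answer the second question for oriented center foliations
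by curves, and we deduce a generic form of the first.

\begin{enumerate}
\item \textbf{Necessity.} Let $f$ be dynamically coherent, with an invariantly
oriented one-dimensional center. Its center foliation is structurally stable if
and only if it is plaque expansive. It suffices to test stability on a single
one-parameter family (Theorem~\ref{thm:main}). In the absence of an invariant
orientation the same holds on a double cover (Corollary~\ref{cor:cover}).

\item \textbf{Genericity.} Among diffeomorphisms with such a center bundle,
those for which it is uniquely integrable but not plaque expansive are nowhere
dense in every $C^r$ topology. In particular, stable unique integrability
implies plaque expansivity (Theorem~\ref{thm:generic}).

\item \textbf{Stabilization.} A center foliation of any dimension is plaque
expansive if and only if it remains structurally stable when $f$ is multiplied
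by a high power of a toral automorphism (Theorem~\ref{thm:product}).
\end{enumerate}

We do not prove that every center foliation by curves is plaque expansive.
Item~1 shows that, for coherent systems with oriented center, this statement
and the structural stability of all such foliations are the same problem.

The proof of item~1 meets three difficulties. First, a failure of plaque
expansivity is witnessed by pseudo-orbits with arbitrary jumps, whereas a
perturbation of $f$ makes the same jump at every visit to a point. So the
pseudo-orbit cannot be reproduced, and we overtake it instead. Second, center
holonomies are only continuous, so a short jump may change the distance between
two leaves by an uncontrolled factor. We replace estimates by the order on the
leaves. Third, a leaf conjugacy need not be as small as the perturbation, so it
does not show in which direction points have moved. We recover that direction
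from the bounded solutions of the linearized equation.

Earlier work gives sufficient conditions for plaque expansivity. It holds for
$C^1$ foliations \cite[Theorem~7.2]{HPS}, for Lyapunov stable centers
\cite{RHRHU}, for uniformly compact center foliations \cite{BB,PSW}, and when
the strong foliations are quasi-isometric \cite{Ham}. For a one-dimensional
center it holds for discretized Anosov flows \cite{Mar} and on hyperbolic
$3$-manifolds \cite{FP}. A general proof was proposed in the preprint
\cite{Kr}, but later papers \cite{HP,Mar} treat the conjecture as open, and we
do not use \cite{Kr}. Examples in which center curves do merge are given in
\cite{RHRHU2,BGHP}.

Two of our tools have earlier sources. Gan and Shi \cite{GS} pushed orbits along
a one-dimensional center, by a vector field transverse to $E^s\oplus E^u$, to
prove a $C^r$ closing lemma. Lemma~\ref{lem:drift} is a version of their
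estimate, and it rests on bounds of the kind used for central shadowing
\cite{KT,HZZ}. Theorem~\ref{thm:product} is in the spirit of Franks's
time-dependent stability \cite{Franks}. The new step is
Proposition~\ref{prop:cusp}, which shows that a failure of plaque expansivity
has a direction and is detected by every slow drift in that direction.

We state the theorems in Section~\ref{sec:results}, illustrate them in
Section~\ref{sec:examples}, and outline the argument in
Section~\ref{sec:scheme}. Section~\ref{sec:linear} contains the linear
estimates. Sections~\ref{sec:curves} and~\ref{sec:product} contain the proofs,
and Section~\ref{sec:discussion} lists the cases that they leave aside.

\section{Main results}\label{sec:results}

\subsection{Continuation of a center foliation}

Every $g$ that is $C^1$-close to $f$ is partially hyperbolic, with a splitting
close to that of $f$. We denote its center bundle by $E^c_g$.

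\begin{defin}\label{def:cont}
Let $\W$ be a center foliation of $f$. An \emph{$\eta$-continuation} of $\W$ for
$g$ consists of a center foliation $\V$ of $g$, a continuous map $h:M\to M$
sending each leaf of $\W$ into a leaf of $\V$, and a homeomorphism $G:M\to M$,
such that
\begin{equation}\label{eq:cont}
\dist(h(x),x)\le\eta,\qquad G(x)\in\W_\eta(f(x)),\qquad g\circ h=h\circ G .
\end{equation}
We call $\W$ \emph{structurally stable} if, for each $\eta>0$, every $g$
sufficiently $C^1$-close to $f$ has an $\eta$-continuation in which $h$ is a
homeomorphism sending leaves onto leaves.
\end{defin}

We use the following results of \cite[Sections~6 and~7]{HPS}; see also
\cite[Theorem~0.2]{BergerLam}.

\begin{thm}[Hirsch--Pugh--Shub]\label{thm:HPS}
Let $\W$ be a center foliation of $f$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item If $\W$ is plaque expansive, then it is structurally stable.
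\item In general, for each $\eta>0$ and every $g$ sufficiently $C^1$-close to
$f$, there are a continuous map $h$ and a homeomorphism $G$ satisfying
\eqref{eq:cont}, such that $h$ restricts to a $C^1$ immersion of each leaf of
$\W$, tangent to $E^c_g$.
\end{enumerate}
\end{thm}

\subsection{Foliations by curves}

For $1\le r\le\infty$ let $\PH^r_+(M)$ be the set of $C^r$ partially hyperbolic
diffeomorphisms, with $\dim E^s$ fixed, such that $E^c$ is one-dimensional and
has a $Df$-invariant orientation. This set is $C^1$-open. Having fixed the
orientation, we call a smooth vector field $X$ \emph{positive} if its
$E^c$-component is everywhere positive. Let $X_t$ be its flow, and put
\begin{equation}\label{eq:family}
g_t=X_t\circ f .
\end{equation}

Recall that $f$ is \emph{dynamically coherent} if there are invariant foliations
$\W^{cs}$ and $\W^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. In that
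case $\W$ always denotes the center foliation obtained by intersecting them.

\begin{thm}[Main theorem]\label{thm:main}
Let $f\in\PH^1_+(M)$ be dynamically coherent and let $X$ be a positive vector
field. The following are equivalent:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\W$ is plaque expansive;
\item $\W$ is structurally stable;
\item for every $\eta>0$ there are $-\eta<t_-<0<t_+<\eta$ such that $\W$ has
$\eta$-continuations for $g_{t_-}$ and for $g_{t_+}$.
\end{enumerate}
\end{thm}

Condition (A3) does not ask $h$ to be injective. Since $g_t$ is as smooth as
$f$, stability under $C^r$-small perturbations, for any $r$ with $f\in C^r$,
already implies plaque expansivity.

\subsection{Generic plaque expansivity}

A line field is \emph{uniquely integrable} if exactly one maximal $C^1$ curve
tangent to it passes through each point. If $E^c$ has this property, its
integral curves form the only center foliation. Call $f\in\PH^r_+(M)$
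\emph{exceptional} if $E^c$ is uniquely integrable and this foliation is not
plaque expansive. Let $\mathcal O$ be the $C^1$-interior, in $\PH^r_+(M)$, of
the set of maps whose center bundle is not uniquely integrable.

\begin{thm}\label{thm:generic}
Let $1\le r\le\infty$.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item Every exceptional map lies in the $C^r$-boundary of $\mathcal O$. Hence
the exceptional maps are nowhere dense in $\PH^r_+(M)$.
\item If the center bundle is uniquely integrable for all maps in a
$C^r$-neighborhood of $f\in\PH^r_+(M)$, then the center foliation of $f$ is
plaque expansive.
\item Let $I$ be an open interval on which the maps \eqref{eq:family} belong to
$\PH^r_+(M)$ and $X$ is positive for each of them. Then $g_t$ is exceptional
for at most countably many $t\in I$.
\end{enumerate}
\end{thm}

Thus, on an open and dense subset of $\PH^r_+(M)$, unique integrability of the
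center implies its structural stability.

\subsection{Center foliations of any dimension}

Let $A$ be a hyperbolic automorphism of $\Tt^2$. For large $m$ the map
$f\times A^m$ is partially hyperbolic with center bundle $E^c\times\{0\}$. The
sets $L\times\{b\}$, where $L$ is a leaf of $\W$ and $b\in\Tt^2$, form a center
foliation $\widehat\W$ of this map.

\begin{thm}\label{thm:product}
Let $\W$ be any center foliation of a partially hyperbolic diffeomorphism $f$.
For all sufficiently large $m$, the foliation $\W$ is plaque expansive if and
only if $\widehat\W$ is structurally stable for $f\times A^m$.
\end{thm}

\section{Examples}\label{sec:examples}

\subsection{Two asymptotic leaves}

The following planar model shows the mechanism behind Theorem~\ref{thm:main}.
It is not compact, so it is not a counterexample to the conjecture, and it is
not used in the proofs.

\begin{example}\label{ex:model}
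Let $T(x)=x+e^x$, $\psi(x)=T^{-1}(T(x)-1)$ and $f(x,y)=(\psi(x),4y)$. Then
$1<\psi'<e<4$, and the disjoint curves
\[
L=\{y=0\},\qquad L'=\{y=4^{-T(x)}\}
\]
are invariant. Every orbit on $L$ moves to the left, and its vertical distance
to $L'$ is multiplied by $4$ at each step. However, $x-\psi(x)\to0$ as
$x\to+\infty$. For large $x$ the constant sequences $(x,0)$ and $(x,4^{-T(x)})$
are therefore nearby pseudo-orbits with short jumps along $L$ and $L'$.

Now let $g_t(x,y)=(\psi(x)+t,4y)$ with $0<t<1$. Since $x-\psi(x)\to1$ as
$x\to-\infty$, the map $\psi+t$ has a fixed point $x_t$. Every $g_t$-invariant
graph over the $x$-axis passes through $(x_t,0)$. So an arbitrarily slow drift
to the right forces the two leaves to meet.
\end{example}

\subsection{Orientations and positive fields}

\begin{example}
If $f\in\PH^r_+(M)$, then any smooth approximation of the positive unit field
of $E^c$ is positive, and it is positive for $g_t$ when $|t|$ is small. If $f$
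and $X$ preserve a volume form, then so do all the maps $g_t$. In this case
(A3) and (B3) involve conservative perturbations only.
\end{example}

For any $f$ with $\dim E^c=1$, let $\widetilde M$ be the set of pairs $(x,o)$,
where $o$ is an orientation of $E^c(x)$. The lift
$\tilde f(x,o)=(f(x),Df\,o)$ preserves the tautological orientation of its
center bundle. Dynamical coherence lifts to $\widetilde M$. Plaque expansivity
is unchanged, since pairs of nearby central pseudo-orbits can be lifted and
projected. Theorem~\ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:cover}
If $f$ is dynamically coherent and $\dim E^c=1$, then $\W$ is plaque expansive
if and only if its lift to $\widetilde M$ is structurally stable for $\tilde f$.
\end{cor}

\section{Scheme of the proofs}\label{sec:scheme}

Suppose that $\W$ is not plaque expansive but has a continuation for a map $g$
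that pushes points along the center. We reach a contradiction in three steps.

\begin{enumerate}
\item Two leaves that violate plaque expansivity are close along an entire
half-line. At the end of this half-line they are a definite distance $\delta$
apart. A pseudo-orbit that drifts in the direction of the half-line, faster
than the original jumps, sees the two leaves close at all times
(Proposition~\ref{prop:cusp}).

\item Orbits of $g$ project to pseudo-orbits of $f$ that drift in the direction
of the push, with a speed bounded from below (Lemma~\ref{lem:drift}).

\item An orbit that stays close to a central pseudo-orbit lies on its plaques
(Lemma~\ref{lem:unique}). Hence the continuations of the two leaves meet. They
then agree all the way to the end of the half-line, which is impossible when
$\eta$ is much smaller than $\delta$.
\end{enumerate}

Steps 2 and 3 follow from one estimate for an inhomogeneous linear equation
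(Lemma~\ref{lem:estimate}). In Theorem~\ref{thm:product} the first two steps are
not needed: the toral factor stores a sequence of corrections which makes an
orbit follow a prescribed pseudo-orbit.

\section{Inhomogeneous linear equations}\label{sec:linear}

\subsection{Notation}

Our statements do not depend on the metric. We choose a smooth adapted metric
\cite{Gour}, so that $\|Df|_{E^s}\|\le\lambda$ and $\|Df^{-1}|_{E^u}\|\le\lambda$
for some $\lambda\in(0,1)$. We embed $M$ isometrically in some $\Rr^d$ and
measure distances in $M$ by $|x-y|$. Let $R\ge1/\lambda$ bound $\|Dg^{\pm1}\|$
for all $g$ near $f$.

Let $\Pi_x:\Rr^d\to T_xM$ be the orthogonal projection. For $*\in\{s,c,u\}$ let
$P^*_x$ be $\Pi_x$ followed by the projection onto $E^*(x)$ along the other two
bundles. These maps are continuous in $x$ and bounded by a constant $K_0$. The
operators $A_x=Df(x)\Pi_x$ satisfy $P^*_{f(x)}A_x=A_xP^*_x$.

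If $\rho$ is small and $g$ is $C^1$-close to $f$, then the plaques of any center
foliation $\V$ of $g$ are graphs of small slope over $E^c$. This gives the
following facts, uniformly in $g$ and $\V$. Here $d_\V$ is the distance along
leaves.
\begin{enumerate}[label=(F\arabic*)]
\item If $y\in\V_\rho(x)$, then $d_\V(x,y)\le2|y-x|$.
\item For each $\kappa>0$ there are $r>0$ and a $C^1$-neighborhood of $f$ in
which $y\in\V_r(x)$ and $|q-x|\le r$ imply
$|(y-x)-P^c_q(y-x)|\le\kappa|y-x|$.
\item There is $K_1\ge1$ such that, whenever $|z-y|\le r\le\rho/K_1$, some
$x\in\V_{K_1r}(y)$ satisfies $P^c_z(z-x)=0$.
\end{enumerate}

Let $h$ be a continuous map that is $\eta$-close to the identity and sends
leaves of $\W$ into leaves of $\V$. It sends a path of length at most $r$ in a
leaf to a path in a leaf that stays within $r+2\eta$ of its initial point. By
(F1),
\begin{equation}\label{eq:plaques}
h(\W_r(x))\subset\V_{2r+4\eta}(h(x))\qquad\text{if }2r+4\eta<\rho .
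\end{equation}

\subsection{Bounded solutions}

In this subsection the center may have any dimension.

\begin{lem}\label{lem:estimate}
There is $K\ge1$ such that for each $\theta>0$ there are $\eta_0>0$ and a
$C^1$-neighborhood $\U$ of $f$ with the following property. Let $p,g\in\U$. Let
$\{x_n\}$ be a central $\eta_0$-pseudo-orbit for a center foliation of $p$, and
let $\{z_n\}$ be an orbit of $g$ with
\[
|z_n-x_n|\le\eta_0,\qquad P^c_{z_n}(z_n-x_n)=0,\qquad n\in\Zz .
\]
Put $j_n=x_{n+1}-p(x_n)$, $w_n=g(z_n)-p(z_n)$ and $D=\sup_n|w_n|$. Then for all
$n$
\[
|z_n-x_n|\le KD,\qquad |j_n|\le KD,\qquad
|P^c_{x_{n+1}}(j_n-w_n)|\le\theta D .
\]
\end{lem}

\begin{proof}
Put $v_n=z_n-x_n$, $v_n^*=P^*_{x_n}v_n$ and $V=\sup_n|v_n|<\infty$. Below, $C$
and the constants in $O(\cdot)$ depend only on $f$ and the embedding. Fix a
small $\kappa>0$. If $\eta_0$ and $\U$ are small enough, then
\begin{gather*}
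p(z_n)-p(x_n)=A_{x_n}v_n+O(\kappa V),\qquad
\|P^*_{x_{n+1}}-P^*_{f(x_n)}\|\le\kappa,\\
v_n^c=O(\kappa V),\qquad v_n=v_n^s+v_n^u+O(\kappa V),\qquad
j_n=P^c_{x_{n+1}}j_n+O(\kappa|j_n|).
\end{gather*}
These follow from the continuity of $Df$ and $P^*$, the relation
$P^c_{z_n}v_n=0$, and (F2).

Since $z_{n+1}=p(z_n)+w_n$, we have
$v_{n+1}+j_n=A_{x_n}v_n+w_n+O(\kappa V)$. Applying $P^*_{x_{n+1}}$ gives
\begin{equation}\label{eq:inh}
v^*_{n+1}=A_{x_n}v_n^*+P^*_{x_{n+1}}(w_n-j_n)+O(\kappa V),\qquad *\in\{s,c,u\}.
\end{equation}
For $*=c$ this yields
\begin{equation}\label{eq:center}
|P^c_{x_{n+1}}(j_n-w_n)|\le C\kappa V,
\qquad\text{and hence}\qquad |j_n|\le C(D+\kappa V)
\end{equation}
when $\kappa$ is small. For $*=s$ and $*=u$ it then yields
\[
|v^s_{n+1}|\le\lambda|v^s_n|+C(D+\kappa V),\qquad
|v^u_n|\le\lambda|v^u_{n+1}|+C(D+\kappa V).
\]
Both sequences are bounded, so their suprema are at most
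$C(D+\kappa V)/(1-\lambda)$. Thus $V\le C'(D+\kappa V)$, with $C'$ independent
of $\kappa$. If $C'\kappa\le1/2$, then $V\le2C'D$. The other two estimates
follow from \eqref{eq:center} once $2CC'\kappa\le\theta$.
\end{proof}

\begin{lem}\label{lem:unique}
There are $\delta_1>0$ and a $C^1$-neighborhood $\U_1$ of $f$ with the following
property. Let $\V$ be a center foliation of $g\in\U_1$, let $\{y_n\}$ be a
central $\delta_1$-pseudo-orbit for $\V$, and let $\{z_n\}$ be an orbit of $g$
with $|z_n-y_n|\le\delta_1$ for all $n$. Then $z_0\in\V_{\rho/2}(y_0)$.
\end{lem}

\begin{proof}
By (F3), choose $x_n\in\V_{K_1\delta_1}(y_n)$ with $P^c_{z_n}(z_n-x_n)=0$. Then
$\{x_n\}$ is a central $(RK_1+K_1+1)\delta_1$-pseudo-orbit, and
$|z_n-x_n|\le(K_1+1)\delta_1$. If $\delta_1$ and $\U_1$ are small,
Lemma~\ref{lem:estimate} applies with $p=g$ and $\theta=1$. Since $D=0$, it
gives $z_0=x_0$.
\end{proof}

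\subsection{Drift along an oriented center}

Now let $f\in\PH^1_+(M)$ have a center foliation $\W$. Let $e$ be the positive
unit field of $E^c$, and let $\varphi_t$ be the continuous flow that moves along
the leaves of $\W$ with velocity $e$. Define linear functionals $\ell_x$ by
$P^c_xv=\ell_x(v)e(x)$. Write $\|g-f\|_0=\sup_z|g(z)-f(z)|$.

\begin{defin}
Let $\sigma\in\{-1,1\}$ and $B>1$. We call $g$ a \emph{$(\sigma,B)$-push} of $f$
if
\[
\sigma\,\ell_{f(z)}\bigl(g(z)-f(z)\bigr)>\|g-f\|_0/B\qquad\text{for all }z\in M .
\]
\end{defin}

This condition is $C^0$-open. If $X$ is positive, then
$g_t(z)-f(z)=tX(f(z))+O(t^2)$. Hence there is $B=B(f,X)$ such that $g_t$ is a
$(\sigma,B)$-push whenever $\sigma t>0$ is small.

\begin{lem}\label{lem:drift}
For each $B>1$ there are $\eta>0$ and a $C^1$-neighborhood $\U$ of $f$ with the
following property. Let $g\in\U$ be a $(\sigma,B)$-push for which $\W$ has an
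$\eta$-continuation, and put $t=\|g-f\|_0$. Then for every $\bar x\in M$ there
are an orbit $\{z_n\}$ of $g$ and a sequence $\{x_n\}_{n\in\Zz}$ with
$x_0\in\W_\rho(\bar x)$ such that
\[
|z_n-x_n|\le Kt,\qquad x_{n+1}=\varphi_{\tau_n}(f(x_n)),\qquad
\frac{t}{4B}\le\sigma\tau_n\le2Kt .
\]
\end{lem}

\begin{proof}
Let $(\V,h,G)$ be the continuation. The sequence $z_n=h(G^n\bar x)$ is an orbit
of $g$, and $|z_n-G^n\bar x|\le\eta$. By (F3), choose
$x_n\in\W_{K_1\eta}(G^n\bar x)$ with $P^c_{z_n}(z_n-x_n)=0$. By \eqref{eq:cont}
we have $x_{n+1}=\varphi_{\tau_n}(f(x_n))$ with $|\tau_n|\le(RK_1+K_1+1)\eta$.

For small $\eta$ and $\U$, Lemma~\ref{lem:estimate} applies with $p=f$ and
$\theta=1/(4B)$, and $D\le t$. It gives $|z_n-x_n|\le Kt$ and
$|\tau_n|\le2|j_n|\le2Kt$. We may also assume that
$\|\ell_{x_{n+1}}-\ell_{f(z_n)}\|\le\theta$. Therefore
\[
\sigma\ell_{x_{n+1}}(j_n)\ge\sigma\ell_{f(z_n)}(w_n)-2\theta t\ge\frac{t}{2B}.
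\]
On the other hand,
\[
\ell_{x_{n+1}}(j_n)=\int_0^{\tau_n}
\ell_{x_{n+1}}\bigl(e(\varphi_s(f(x_n)))\bigr)\,ds ,
\]
and the integrand lies in $[1/2,2]$ when $\eta$ is small. Hence
$\sigma\tau_n\ge t/(4B)$.
\end{proof}

\section{Necessity and genericity of plaque expansivity}\label{sec:curves}

Until the end of Section~\ref{sec:obstruction}, $f\in\PH^1_+(M)$ is dynamically
coherent.

\subsection{Pairs of nearby leaves}

Let $\W^s$ and $\W^u$ be the strong foliations. The leaves of $\W^{cu}$ are
subfoliated by the transverse foliations $\W$ and $\W^u$, and similarly for
$\W^{cs}$; see \cite{BW}. For $y\in\W^u(x)$ let $w(x,y)$ be the distance from
$x$ to $y$ in the unstable leaf. Fix a small $\delta_0>0$ and put
\[
\Pp=\{(x,y):y\in\W^u(x),\ w(x,y)<\delta_0\},\qquad
\Pp_\delta=\{p\in\Pp:w(p)\le\delta\}.
\]
The function $w$ is continuous on $\Pp$, and $\Pp_\delta$ is compact for
$\delta<\delta_0$.

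For $(x,y)\in\Pp$ and small $|t|$, the plaque of $y$ meets the local unstable
leaf of $\varphi_t(x)$ in exactly one point $y(t)$. The formula
$\Phi_t(x,y)=(\varphi_t(x),y(t))$ defines a continuous local flow on $\Pp$. Its
orbits can be extended as long as they stay in some $\Pp_\delta$ with
$\delta<\delta_0$. The diagonal $\Delta=\{w=0\}$ is invariant, and so is its
complement.

Let $F=f\times f$. If $R\delta<\delta_0$, then
\begin{equation}\label{eq:width}
F(\Pp_\delta)\subset\Pp_{R\delta},\qquad
F^{-1}(\Pp_{\delta/\lambda})\subset\Pp_{\delta},\qquad
w(F^{-1}p)\le\lambda w(p).
\end{equation}
The maps $F^{\pm1}$ send orbit segments of $\Phi$ in $\Pp_\delta$ to orbit
segments of $\Phi$, preserving their orientation. The time change is the one
induced by $f^{\pm1}$ on the leaf of the first coordinate.

\begin{lem}\label{lem:onesided}
Suppose that $\W$ is not plaque expansive. After replacing $f$ by $f^{-1}$ if
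necessary, for every $\varepsilon>0$ there is a sequence satisfying
\begin{equation}\label{eq:witness}
p_n\in\Pp_\varepsilon\setminus\Delta,\qquad
p_{n+1}=\Phi_{s_n}(F(p_n)),\qquad |s_n|\le\varepsilon,\qquad n\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\{x_n\}$ and $\{y_n\}$ violate Definition~\ref{def:PE} for a small
$\varepsilon'$. Write $x_{n+1}=\varphi_{s_n}(f(x_n))$ with
$|s_n|\le\varepsilon'$. Let $z_n$ be the intersection of the local unstable leaf
of $x_n$ with the local center-stable leaf of $y_n$. Then
$w(x_n,z_n)=O(\varepsilon')$.

The second coordinate of $\Phi_{s_n}(F(x_n,z_n))$ lies on the local unstable
leaf of $x_{n+1}$. It also lies on the local center-stable leaf of $y_{n+1}$,
because $f$ preserves $\W^{cs}$ and short center arcs stay in local
center-stable leaves. Hence it equals $z_{n+1}$. If $z_0\ne x_0$, then
$p_n=(x_n,z_n)$ satisfies \eqref{eq:witness} with
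$\varepsilon=O(\varepsilon')$. If $z_0=x_0$, then $x_0$ lies on the local
center-stable leaf of $y_0$.

Repeat the construction for $f^{-1}$ and the reversed sequences. If both
constructions fail, then $x_0$ lies on the local center-stable and
center-unstable leaves of $y_0$. It then lies on the plaque of $y_0$, contrary
to our choice. So one of the two constructions works for arbitrarily small
$\varepsilon'$.
\end{proof}

\begin{lem}\label{lem:rays}
Let $0<\delta<\delta_0/R$, and let $\{p_n\}$ satisfy \eqref{eq:witness} with
$\varepsilon$ sufficiently small in terms of $\delta$. Let $I_n$ be the largest
interval containing $0$ on which $\Phi_t(p_n)$ is defined and belongs to
$\Pp_\delta$. Then for all large $n$ the intervals $I_n$ are closed half-lines,
all unbounded in the same direction. At the endpoint $t$ of such a half-line,
$w(\Phi_t(p_n))=\delta$.
\end{lem}

\begin{proof}
Each $I_n$ is closed. Take $\varepsilon$ so small that
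$\Phi_t(\Pp_\varepsilon)\subset\Pp_\delta$ for $|t|\le\varepsilon$. Then
$-s_n\in I_{n+1}$, so the orbit segment $\{\Phi_t(p_{n+1}):t\in I_{n+1}\}$
passes through $F(p_n)$. Its image under $F^{-1}$ is an orbit segment through
$p_n$ contained in $\Pp_{\lambda\delta}$. Thus there is an increasing
homeomorphism $\iota_n:\Rr\to\Rr$, induced by $f^{-1}$ on a leaf of $\W$, such
that
\[
\iota_n(I_{n+1})\subset I_n,\qquad
F^{-1}(\Phi_t(p_{n+1}))=\Phi_{\iota_n(t)}(p_n)\quad\text{for }t\in I_{n+1}.
\]
The intervals $J_n=\iota_0\circ\dots\circ\iota_{n-1}(I_n)$ are nonempty, closed
and nested. By \eqref{eq:width},
\begin{equation}\label{eq:decay}
w(\Phi_t(p_0))\le\lambda^n\delta\qquad\text{for }t\in J_n .
\end{equation}
The orbit of $p_0$ does not meet $\Delta$, so $\bigcap_nJ_n=\emptyset$.
Therefore no $J_n$ is bounded, and not all of them equal $\Rr$. From some index
on they are half-lines with a common direction, and so are the $I_n$. The last
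assertion follows from the maximality of $I_n$.
\end{proof}

\begin{prop}\label{prop:cusp}
Suppose that $\W$ is not plaque expansive. For every sufficiently small
$\delta>0$ there are $\sigma\in\{-1,1\}$ and $b>0$ with the following property.
For each $a\in(0,b)$ there is $\bar x\in M$ such that, for every sequence
$\{x_n\}_{n\in\Zz}$ with
\begin{equation}\label{eq:drifting}
x_0\in\W_\rho(\bar x),\qquad x_{n+1}=\varphi_{\tau_n}(f(x_n)),\qquad
a\le\sigma\tau_n\le b,
\end{equation}
there exist:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a central $\delta$-pseudo-orbit $\{y_n\}$ with $|y_n-x_n|\le\delta$ for
all $n\in\Zz$;
\item paths $\gamma,\gamma':[0,1]\to M$ in leaves of $\W$, starting at $x_0$ and
$y_0$, such that $|\gamma'(s)-\gamma(s)|\le\delta$ for all $s$, and
$\gamma'(1)$ is at distance exactly $\delta$ from $\gamma(1)$ along a leaf of
$\W^u$ or of $\W^s$.
\end{enumerate}
\end{prop}

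\begin{proof}
Assume first that Lemma~\ref{lem:onesided} holds for $f$ itself, and let
$\delta<\delta_0/R$. Apply Lemma~\ref{lem:rays} along a sequence
$\varepsilon\to0$, and discard finitely many terms of each $\{p_n\}$. One of
the two directions, call it $\sigma$, occurs for arbitrarily small
$\varepsilon$.

By compactness we can choose $b>0$ such that, for $|t|\le b$, the map $\Phi_t$
is defined on $\Pp_{R\delta}$, moves the second coordinate by at most
$\delta/R$ along its leaf, and sends $\Pp_\delta$ into $\Pp_{\delta/\lambda}$.

Given $a$, take a sequence \eqref{eq:witness} with $\varepsilon\le a$ for which
every $I_n$ is a half-line in the direction $\sigma$. Put
\[
Q_n=\{\Phi_{\sigma r}(p_n):r\ge0\}\subset\Pp_\delta,\qquad n\ge0 .
\]
Since $F$ preserves the orientation of orbits,
$F(Q_n)=\{\Phi_{\sigma r-s_n}(p_{n+1}):r\ge0\}$. As $|s_n|\le a$, we obtain
\begin{equation}\label{eq:overtake}
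\Phi_\tau(F(Q_n))\subset Q_{n+1}\qquad\text{whenever }\sigma\tau\ge a .
\end{equation}

Let $\bar x$ be the first coordinate of $\Phi_{\sigma\rho}(p_0)$, and let
$\{x_n\}$ satisfy \eqref{eq:drifting}. Then $x_0$ is the first coordinate of
some $q_0\in Q_0$. Define
\[
q_{n+1}=\Phi_{\tau_n}(F(q_n))\quad(n\ge0),\qquad
q_n=F^{-1}(\Phi_{-\tau_n}(q_{n+1}))\quad(n<0).
\]
For $n\ge0$ we have $q_n\in Q_n\subset\Pp_\delta$ by \eqref{eq:overtake}. For
$n<0$ we have $q_n\in\Pp_\delta$ by the choice of $b$ and \eqref{eq:width}.
Write $q_n=(x_n,y_n)$. Then $\{y_n\}$ is a central $\delta/R$-pseudo-orbit,
which proves (i). For (ii), follow the orbit of $\Phi$ from $q_0$ to the point
that corresponds to the endpoint of $I_0$, and let $\gamma,\gamma'$ be the two
coordinates of this path.

Suppose now that Lemma~\ref{lem:onesided} holds for $f^{-1}$. If $\{x_n\}$
satisfies \eqref{eq:drifting}, then $\{x_{-n}\}$ satisfies the same condition
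for $f^{-1}$, with the opposite sign and with $[a/R,Rb]$ in place of $[a,b]$.
Also, reversing a central $\delta/R$-pseudo-orbit of $f^{-1}$ gives a central
$\delta$-pseudo-orbit of $f$. So the first case, applied to $f^{-1}$, gives the
result after changing $\sigma$ and dividing $b$ by $R$.
\end{proof}

\subsection{An obstruction to continuation}\label{sec:obstruction}

\begin{prop}\label{prop:obstruction}
Suppose that $\W$ is not plaque expansive. There is $\sigma\in\{-1,1\}$ with the
following property. For every $B>1$ there are $\eta>0$ and a $C^1$-neighborhood
$\U$ of $f$ such that $\W$ has no $\eta$-continuation for any
$(\sigma,B)$-push $g\in\U$.
\end{prop}

\begin{proof}
\textbf{Step 1. Constants.} Let $\delta_1$ and $\U_1$ be given by
Lemma~\ref{lem:unique}. Let $r$ and a neighborhood $\U_2$ be given by (F2) for
$\kappa=1/10$. Choose $\delta$ with $8\delta<\min\{\delta_1,r,\rho\}$, small
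enough for Proposition~\ref{prop:cusp}. We also require that, if $q'$ is at
distance $\delta$ from $q$ along a strong leaf, then $u=q'-q$ satisfies
\begin{equation}\label{eq:normal}
|u|\ge\delta/2,\qquad |P^c_qu|\le|u|/10 .
\end{equation}
Proposition~\ref{prop:cusp} now provides $\sigma$ and $b$.

Given $B$, take $\eta$ and $\U\subset\U_1\cap\U_2$ from Lemma~\ref{lem:drift}.
Decrease them so that $2(1+K_0)\eta<\delta/4$, and so that
$2K\|g-f\|_0\le\min\{b,\delta\}$ for $g\in\U$. Suppose that $(\V,h,G)$ is an
$\eta$-continuation for a $(\sigma,B)$-push $g\in\U$. Put $t=\|g-f\|_0>0$.

\textbf{Step 2. The two continued leaves meet.} Let $\bar x$ be given by
Proposition~\ref{prop:cusp} for $a=t/(4B)$. Lemma~\ref{lem:drift} gives a
sequence $\{x_n\}$ satisfying \eqref{eq:drifting} and an orbit $\{z_n\}$ of $g$
with $|z_n-x_n|\le\delta$. Let $\{y_n\}$, $\gamma$ and $\gamma'$ be as in
Proposition~\ref{prop:cusp}.

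The points $G(y_n)$ and $y_{n+1}$ are within $\delta+\eta$ of each other along
a leaf of $\W$, and $g(h(y_n))=h(G(y_n))$. By \eqref{eq:plaques}, $\{h(y_n)\}$
is a central $8\delta$-pseudo-orbit for $\V$. Moreover,
$|z_n-h(y_n)|\le3\delta$. The same holds for $\{h(x_n)\}$. Applying
Lemma~\ref{lem:unique} to both sequences, we get
\[
d_\V(h(x_0),h(y_0))\le d_\V(h(x_0),z_0)+d_\V(z_0,h(y_0))\le\rho .
\]

\textbf{Step 3. Contradiction.} The paths $h\circ\gamma$ and $h\circ\gamma'$
therefore lie in one leaf of $\V$, and the function
\[
s\mapsto d_\V\bigl(h(\gamma(s)),h(\gamma'(s))\bigr)
\]
is continuous. We have $|h(\gamma(s))-h(\gamma'(s))|\le\delta+2\eta\le2\delta$.
By (F1) the function takes no value in $(4\delta,\rho]$. It is at most $\rho$ at
$s=0$, so it is at most $4\delta$ at $s=1$.

Put $q=\gamma(1)$, $u=\gamma'(1)-q$ and $j=h(\gamma'(1))-h(q)$. By (F2),
$|j-P^c_qj|\le|j|/10\le\delta/5$. Since $|u-j|\le2\eta$,
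\[
|u-P^c_qu|\le\frac\delta5+2(1+K_0)\eta<\frac{9\delta}{20}.
\]
But \eqref{eq:normal} gives $|u-P^c_qu|\ge9\delta/20$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:generic}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (A1)$\Rightarrow$(A2) is (H1), and (A2)$\Rightarrow$(A3) holds
because $g_t\to f$ in $C^1$. Suppose that (A1) fails. Apply
Proposition~\ref{prop:obstruction} with $B=B(f,X)$. For all small $\sigma t>0$
the map $g_t$ is a $(\sigma,B)$-push in $\U$, so $\W$ has no $\eta$-continuation
for it. Hence (A3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $f$ be exceptional. We first recall why it is dynamically coherent. The
union of the local stable leaves through a short center arc is a $C^1$
submanifold tangent to $E^s\oplus E^c$; see \cite[Proposition~3.4]{BBI} and
\cite[Section~2]{Mar}. By Peano's theorem in this submanifold and unique
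integrability, it contains a center arc around each of its points. These
submanifolds are therefore the plaques of an invariant foliation $\W^{cs}$. The
same argument gives $\W^{cu}$.

Let $X$ be positive, and take $\sigma$, $\eta$ and an open neighborhood $\U$
from Proposition~\ref{prop:obstruction} with $B=B(f,X)$. Shrink $\U$ so that
(H2) holds on it with this $\eta$. If $g\in\U$ and $E^c_g$ is uniquely
integrable, then the map $h$ in (H2) sends leaves of $\W$ into integral curves
of $E^c_g$. So $\W$ has an $\eta$-continuation for $g$. Consequently, no
$(\sigma,B)$-push in $\U$ has a uniquely integrable center. These pushes form a
$C^1$-open set, so
\begin{equation}\label{eq:side}
g_t\in\mathcal O\qquad\text{for all sufficiently small }\sigma t>0 .
\end{equation}

We have $g_t\to f$ in $C^r$ and $f\notin\mathcal O$. Hence $f$ lies in the
$C^r$-boundary of the open set $\mathcal O$, and this boundary is nowhere dense.
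This proves (B1), and (B2) follows.

For (B3), suppose that $g_t$ is exceptional. Apply \eqref{eq:side} to $g_t$ in
place of $f$, using $g_{t+s}=X_s\circ g_t$. It shows that $t$ is an endpoint of
an open interval that contains no exceptional parameter. A subset of $\Rr$ in
which every point is isolated from at least one side is countable.
\end{proof}

\section{Stabilization}\label{sec:product}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Suppose that $\W$ is plaque expansive. The second coordinates of a central
pseudo-orbit for $\widehat\W$ form an orbit of $A^m$, and $A^m$ is expansive. So
$\widehat\W$ is plaque expansive, and it is structurally stable by (H1). We
prove the converse.

\textbf{Step 1. Following a pseudo-orbit with finitely many maps.} Let
$\mathcal A$ be a finite $1/4$-dense subset of the ball of radius $2R+1$ in
$\Rr^d$. For $a\in\Rr^d$ let $\psi^r_a$ be the time-$r$ map of the vector field
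$q\mapsto\Pi_qa$ on $M$. We claim that, for small $r>0$,
\begin{equation}\label{eq:track}
|z-x|\le r,\quad |x'-f(x)|\le r\quad\Longrightarrow\quad
|\psi_a^r(f(z))-x'|\le r\ \text{ for some }a\in\mathcal A .
\end{equation}
Indeed, put $q=f(z)$ and $u=x'-q$. Then $|u|\le(2R+1)r$ and $u=\Pi_qu+O(r^2)$.
Choose $a\in\mathcal A$ with $|ra-u|\le r/4$. Then
$\psi^r_a(q)-x'=\Pi_q(ra-u)+O(r^2)$, which proves the claim.

Let $\{x_n\}$ be a central $r$-pseudo-orbit. Start at $x_{-k}$ and apply
\eqref{eq:track} repeatedly. Then let $k\to\infty$ along a diagonal
subsequence. We obtain $a_n\in\mathcal A$ and $z_n\in M$ such that
\begin{equation}\label{eq:tracked}
z_{n+1}=\psi^r_{a_n}(f(z_n)),\qquad |z_n-x_n|\le r,\qquad n\in\Zz .
\end{equation}

\textbf{Step 2. The perturbation.} Choose pairwise disjoint closed discs
$D_a\subset\Tt^2$, $a\in\mathcal A$. By the specification property of $A$, for
all large $m$ and every $\{a_n\}\in\mathcal A^\Zz$ there is an orbit $\{b_n\}$ of
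$A^m$ with $b_n\in D_{a_n}$ for all $n$. The bound on $m$ does not depend on
$r$. Let $\alpha:\Tt^2\to\Rr^d$ be smooth and equal to $a$ on $D_a$. The
diffeomorphisms
\[
F_r(x,b)=\bigl(\psi^r_{\alpha(b)}(f(x)),\,A^mb\bigr)
\]
converge to $f\times A^m$ in $C^1$ as $r\to0$. By \eqref{eq:tracked}, for every
central $r$-pseudo-orbit $\{x_n\}$ of $f$ there is an orbit $\{(z_n,b_n)\}$ of
$F_r$ with $|z_n-x_n|\le r$ for all $n$.

\textbf{Step 3. Plaque expansivity.} Suppose that $\widehat\W$ is structurally
stable. Let $\delta_1$ and $\U_1$ be given by Lemma~\ref{lem:unique} for
$f\times A^m$; we may take the same $\rho$ for $\W$ and $\widehat\W$. Fix
$\eta$ with $16\eta<\min\{\delta_1,\rho\}$. Choose $r\le\eta$ so small that
$F_r\in\U_1$ and that $\widehat\W$ has an $\eta$-continuation $(\V,h,G)$ for
$F_r$ in which $h$ is a homeomorphism sending leaves onto leaves.

Let $\{x_n\}$ and $\{y_n\}$ be central $r$-pseudo-orbits of $f$ with
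$|x_n-y_n|\le r$ for all $n$. Let $\{(z_n,b_n)\}$ be the orbit given by Step~2.
By \eqref{eq:cont} and \eqref{eq:plaques}, both $\{h(x_n,b_n)\}$ and
$\{h(y_n,b_n)\}$ are central $8\eta$-pseudo-orbits for $\V$. Both stay within
$3\eta$ of $\{(z_n,b_n)\}$. By Lemma~\ref{lem:unique} and (F1),
\[
d_\V\bigl(h(x_0,b_0),h(y_0,b_0)\bigr)\le2(r+2\eta)\le6\eta .
\]
The map $h^{-1}$ is also $\eta$-close to the identity and sends leaves to
leaves. The argument for \eqref{eq:plaques}, applied to $h^{-1}$, gives
$y_0\in\W_{16\eta}(x_0)\subset\W_\rho(x_0)$. So $\W$ is plaque expansive with
constant $r$.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\textbf{The conjecture for curves.} Our argument restricts the form of a
possible dynamically coherent counterexample with oriented one-dimensional
center. By Lemma~\ref{lem:rays} and \eqref{eq:decay}, it contains two center
half-leaves that are asymptotic to each other, as in Example~\ref{ex:model}. By
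Proposition~\ref{prop:obstruction}, its center foliation cannot be continued
under any small push in one of the two directions. We have not excluded such a
system.

\smallskip

\textbf{Several center foliations.} Theorem~\ref{thm:main} does not assume
unique integrability, but Theorem~\ref{thm:generic} does. The reason is that
Proposition~\ref{prop:obstruction} only rules out continuations of the given
foliation. The perturbed map might have a different center foliation. A
dynamically coherent system can robustly fail to have a uniquely integrable
center \cite{RHRHU2}, so this case has to be treated separately.

\begin{quest}
Do the dynamically coherent maps in $\PH^r_+(M)$ whose center foliation is not
plaque expansive form a meager set?
\end{quest}

\smallskip

\textbf{Orientation.} The inclusion \eqref{eq:overtake} needs all jumps to have
the same sign. If the center has no invariant orientation, a pseudo-orbit may
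return to the same region with both orientations, and then no vector field
pushes it consistently. Corollary~\ref{cor:cover} and Theorem~\ref{thm:product}
avoid this by enlarging the phase space.

\begin{quest}
Does the equivalence of \textup{(A1)} and \textup{(A2)} hold for every
one-dimensional center foliation, without passing to a double cover and without
dynamical coherence?
\end{quest}

\end{document}
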